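\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\Glow}{G^{\mathrm{low}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Reachability in Bidirected Unary 2-VASS\\ is in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

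\begin{document}
\maketitle

\begin{abstract}
Static analyses that track two kinds of matching operations at once are often
phrased as interleaved Dyck reachability on bidirected graphs. We study the
case $D_1\odot D_1$ through an equivalent model: bidirected Vector Addition
Systems with States (VASS) in dimension two.

A 2-VASS is a finite automaton whose transitions add integers to two counters,
both of which must stay non-negative. It is bidirected if every transition can
be undone. The reachability problem asks whether a run connects two given
configurations.

With one counter and unary updates, the bidirected problem is solved in almost
linear time by union--find. With two counters, the fastest known algorithm
takes $\Oh(n^3\alpha(n))$ time. We give a deterministic algorithm that takes
$\Oh(n\log^3 n)$ time, which settles the complexity up to logarithmic factors.
It builds a data structure that answers any reachability query, even with
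binary counter values, in $\Oh(\log n)$ arithmetic operations. The main
technical step trades the two counters for three one-counter problems of
near-linear size.
\end{abstract}

\section{Introduction}\label{sec:intro}

Vector Addition Systems with States (VASS) are finite automata equipped with
counters over the natural numbers. Their central algorithmic question is
reachability: is there a run from one given configuration to another? In
general this problem is Ackermann-complete~\cite{LS19,CO21,Leroux21}, so much
of the work on it fixes the number $d$ of counters; one then speaks of
$d$-VASS. Reachability in 2-VASS is \textsf{PSPACE}-complete with binary
updates and \textsf{NL}-complete with unary updates~\cite{BEF21}.

A VASS is \emph{bidirected} if each transition comes with its reverse.
Reachability is then an equivalence relation. Bidirected systems have a long
history in algebra, where their reachability problem is the word problem for
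commutative semigroups and is \textsf{EXPSPACE}-complete~\cite{MM82}. They are
also common in program analysis, where alias and data-dependence questions are
posed as Dyck reachability on bidirected graphs~\cite{CCP18}. An analysis that
matches calls with returns, and independently writes with reads, interleaves
two Dyck languages. If each language has one kind of parenthesis, then each is
a counter. The resulting problem is called bidirected $D_1\odot D_1$
reachability. It asks which pairs of states of a bidirected unary 2-VASS are
connected by a run that starts and ends with both counters at zero.

For this application the degree of the polynomial matters. Chatterjee,
Choudhary and Pavlogiannis solved bidirected reachability for a single Dyck
language, and so for one counter, in $\Oh(n\alpha(n))$ time~\cite{CCP18}. Here
$\alpha$ is the inverse Ackermann function. For two counters, Li, Zhang and
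Reps gave an $\Oh(n^7)$ algorithm~\cite{LZR21}. Kjelstr{\o}m and Pavlogiannis
improved this to $\Oh(n^3\alpha(n))$~\cite{KP22}, which is, to our knowledge,
the best bound so far. This leaves open whether the second counter has to cost
a polynomial factor; see Figure~\ref{fig:bounds}. Without bidirectedness it
very likely does. Under the $k$-cycle hypothesis, already coverability in
unary 2-VASS needs $n^{2-o(1)}$ time~\cite{KMS23}.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
One counter & Two counters & Any number of counters\\
\hline
 & $\Oh(n^7)$~\cite{LZR21} & \\
$\Oh(n\alpha(n))$~\cite{CCP18} & $\Oh(n^3\alpha(n))$~\cite{KP22}
 & \textsf{EXPSPACE}-complete~\cite{MM82}\\
 & $\boldsymbol{\Oh(n\log^3 n)}$ [Theorem~\ref{thm:main}] & \\
\hline
\end{tabular}
\caption{Reachability in bidirected VASS with $n$ states and $\Oh(n)$ unit
transitions. Our bound also holds for dense systems if $n$ counts states and
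transitions together.}
\label{fig:bounds}
\end{figure}

\paragraph*{Our Results and Techniques.}
We show that the second counter costs only a polylogarithmic factor. A
bidirected 2-VASS of unary size $n$ can be preprocessed deterministically in
$\Oh(n\log^3 n)$ time. After that, $\Oh(\log n)$ arithmetic operations turn any
configuration into a name of its reachability class. In particular, all-pairs
bidirected $D_1\odot D_1$ reachability is solved in near-linear time, with the
answer given as a partition of the states.

The proof has two main steps. The first removes redundant cycles. When both
counters are at least $R$, every path of length $R$ can be executed, so nearby
states can stand in for one another. Moreover, all the short cycles in one
neighbourhood can be replaced by two cycles that generate the same lattice. In
Section~\ref{sec:sketch} we use this to shrink the system to
$\Oh(n\log n/R)$ states and transitions. We can then afford to store $\Oh(R)$
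values of the smaller counter in the state. Doing so for every power of two $R$
turns each of the halves $x\le y$ and $x\ge y$ of the quadrant into a
one-counter system of near-linear size.

The second step joins the halves, which is needed because a run may cross the
diagonal many times. The relevant configurations on the diagonal are too many
to list. However, each half is invariant under adding $(1,1)$. In
Section~\ref{sec:eliminate} we use this to summarise each half by another
one-counter system, whose counter runs along the diagonal. The two summaries
have the same counter, so we can take their union.

These steps may leave unresolved the classes that are infinite or that reach
far from both axes. Section~\ref{sec:large} identifies those by simpler
invariants.

\paragraph*{Further Related Work.}
Treating a 2-VASS as a one-counter system near an axis, and by linear algebra
far from the axes, is a standard division~\cite{BEF21}. The algorithm
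of~\cite{KP22} also stores one counter in the state. We borrow several other
tools. Ball growing is due to Awerbuch~\cite{Awerbuch85}. Leroux used the
Steinitz lemma to reorder cycles between mutually reachable
configurations~\cite{Leroux19}. Our summary of a half follows the way an
elimination order is used with Gr\"obner bases~\cite{CLO15}. Our one-counter
subroutine contracts cycles in the manner of algorithms for optimum
branchings~\cite{Edmonds67,GGST86}.

Richer bidirected models are harder. Interleaving two general Dyck languages
makes reachability undecidable~\cite{KP22}, while one stack with any number of
counters keeps it decidable~\cite{GMP22}. For VASS that need not be bidirected,
the binary problem in dimension three was recently shown to be
\textsf{PSPACE}-complete~\cite{CFF26}.

\section{Preliminaries}\label{sec:prelim}

We write $\norm{\vec v}$ for the maximum norm, in which all distances between
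vectors are measured, and $\vec e_1,\vec e_2$ for the unit vectors. A
\emph{2-VASS} is a pair $V=(Q,T)$ of finite sets of \emph{states} $Q$ and
\emph{transitions} $T\subseteq Q\times\Z^2\times Q$. It is \emph{bidirected} if
$(p,\vec d,q)\in T$ implies $(q,-\vec d,p)\in T$. Its \emph{unary size} is
$|Q|+\sum_{(p,\vec d,q)\in T}(1+\norm{\vec d})$.

A \emph{path} $\pi$ is a possibly empty sequence of consecutive transitions.
Its \emph{effect} $\eff(\pi)$ is the sum of their updates. Its \emph{radius} is
the largest norm of the effect of a prefix. A \emph{$q$-cycle} is a path from
$q$ to $q$. In a bidirected 2-VASS, every path $\pi$ has a reverse $\pi^{-1}$.

A \emph{configuration} $q(\vec v)$ consists of a state $q$ and a vector
$\vec v\in\N^2$. For $a=q(\vec v)$ we let $a+\vec w=q(\vec v+\vec w)$. A
\emph{run} follows a path from a configuration, adds the updates one by one,
and never leaves $\N^2$. We write $a\sim b$ if there is a run from $a$ to $b$.

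\medskip
\noindent\underline{\textsc{Bidirected 2-VASS Reachability}}\\
\textbf{INPUT:} A bidirected 2-VASS $V$ with unary updates, and configurations
$a$ and $b$.\\
\textbf{QUESTION:} Does $a\sim b$ hold?
\medskip

The relation $\sim$ is an equivalence, and we call its equivalence classes just
\emph{classes}. It is monotone: $a\sim b$ implies $a+\vec w\sim b+\vec w$ for
all $\vec w\in\N^2$. A \emph{naming} of an equivalence relation maps each
element to a tuple of $\Oh(1)$ integers, so that two elements get the same
tuple if and only if they are equivalent.

We assume that every update is $\vec 0$, $\pm\vec e_1$ or $\pm\vec e_2$. To
ensure this, replace each pair of opposite transitions by a bidirected path of
unit steps along which each counter changes monotonically. This preserves
$\sim$ on the original configurations and increases the unary size by at most a
constant factor. We also assume that $V$ is connected as a graph, since its
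components can be treated separately. From now on $n=|Q|+|T|$, and we assume
$n\ge2$.

Fix a spanning tree of $V$ with root $q_0$, and let $\phi(q)$ be the effect of
the tree path from $q_0$ to $q$. Let $L\subseteq\Z^2$ be the lattice generated
by the vectors $\phi(p)+\vec d-\phi(q)$ for $(p,\vec d,q)\in T$. Each of these
is the effect of a $q_0$-cycle of length at most $2n$. The \emph{residue} of
$q(\vec v)$ is the coset $\vec v-\phi(q)+L$. It is constant along runs. A
configuration is \emph{deep} if both counters are at least $11n$. A class is
\emph{large} if it is infinite or contains a deep configuration.

Preprocessing times refer to a word RAM with words of $\Oh(\log n)$ bits. For a
query about $q(\vec v)$ we count arithmetic operations on integers of
$\Oh(\log(n+\norm{\vec v}))$ bits.

\section{Reachability in Bidirected 2-VASS}\label{sec:main}

We first explain what stands in the way of a near-linear bound. The algorithm
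of~\cite{KP22} shows that counter values up to $\Oh(n^2)$ suffice, stores one
counter in the state, and solves the resulting one-counter instance. An
approach of this kind stays at least quadratic even if it stores only $\Oh(n)$
values for each state. Nor can we search for a run, since the shortest one may
be too long to write down. The next claim is proved in
Appendix~\ref{app:main}.

\begin{claim}\label{clm:example}
Let $k\ge1$ and consider one state $q$ with the loops $\pm(k,-k)$ and
$\pm(k+1,-k-1)$. Then $q(k-1,k)\sim q(k,k-1)$, and every run between these
configurations takes at least $2k-1$ loops.
\end{claim}

This system has unary size $\Theta(k)$, while the run has $\Omega(k^2)$ unit
steps. We therefore compute names of classes without constructing runs.

\begin{theorem}\label{thm:main}
A bidirected 2-VASS of unary size $n$ can be preprocessed deterministically in
$\Oh(n\log^3 n)$ time so that a naming of $\sim$ can be evaluated on any
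configuration in $\Oh(\log n)$ arithmetic operations.
\end{theorem}

\begin{corollary}\label{cor:dyck}
On a bidirected graph with $n$ vertices and edges in total, the partition of
the vertices into $D_1\odot D_1$ reachability classes can be computed in
$\Oh(n\log^3 n)$ time.
\end{corollary}
\begin{proof}
Read the opening and closing parenthesis of the $i$-th language as the updates
$\vec e_i$ and $-\vec e_i$. Then sort the vertices $q$ by the name of
$q(\vec 0)$.
\end{proof}

The coverability problem asks whether $a\sim q(\vec v')$ for some
$\vec v'\ge\vec v$. The next corollary shows that the quadratic lower bound
of~\cite{KMS23} does not carry over to bidirected systems.

\begin{corollary}\label{cor:cover}
Coverability in bidirected 2-VASS is decidable in $\Oh(n\log^3 n)$ time, where
$n$ is the size of the whole instance in unary.
\end{corollary}
\begin{proof}
Add a state $f$, the transition $(q,-\vec v,f)$, loops $\vec e_1$ and
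$\vec e_2$ at $f$, and the reverses of all three. If $a$ covers $q(\vec v)$,
then $a\sim f(\vec 0)$ in the new system. Conversely, a run from $a$ to
$f(\vec 0)$ covers $q(\vec v)$ just before its first visit to $f$, and until
then it uses only old transitions.
\end{proof}

The remaining sections prove Theorem~\ref{thm:main}.
Section~\ref{sec:sketch} builds one small system for each scale.
Section~\ref{sec:eliminate} uses these systems to name all classes except some
large ones. Section~\ref{sec:large} separates the large classes, and
Section~\ref{sec:proof} puts the two parts together.

\section{Sparsifying Short Cycles}\label{sec:sketch}

To replace many cycles by a few, we must be able to execute an integer
combination of cycles without straying far. We use the Steinitz lemma in the
following form.

\begin{theorem}[Grinberg and Sevastyanov~\cite{GS80}]\label{thm:steinitz}
Fix any norm on $\mathbb{R}^2$. Finitely many vectors that have norm at most
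$1$ and sum to zero can be ordered so that every partial sum has norm at most
$2$.
\end{theorem}

\begin{lemma}[Reordering]\label{lem:reorder}
In a bidirected 2-VASS with arbitrary updates, let $\vec u$ be an integer
combination of effects of $q$-cycles of radius at most $\rho$. Then there is a
$q$-cycle with effect $\vec u$ in which the effect of every prefix lies within
distance $5\rho$ of the segment from $\vec 0$ to $\vec u$.
\end{lemma}
\begin{proof}
If $\vec u=\vec 0$, take the empty path. Otherwise write
$\vec u=\vec u_1+\dots+\vec u_k$, where each $\vec u_i$ is the effect of one of
the given cycles or of its reverse. The vectors $\vec u_i-\vec u/k$ have norm
at most $2\rho$ and sum to zero. By Theorem~\ref{thm:steinitz} we may assume
that $\vec u_1+\dots+\vec u_i$ is within $4\rho$ of $(i/k)\vec u$ for all $i$.
Concatenate the cycles in this order. A given cycle stays within $\rho$ of the
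partial sum before it, and a reversed one stays within $\rho$ of the partial
sum after it.
\end{proof}

\begin{definition}[Sketch]\label{def:sketch}
An \emph{$R$-sketch} of $V$ is a bidirected 2-VASS $(N,E)$ with $N\subseteq Q$
and arbitrary updates, together with maps $\hub\colon Q\to N$ and
$\sh\colon Q\to\Z^2$, such that the following hold.
\begin{enumerate}[(a)]
\item For every $q\in Q$, there is a path in $V$ from $q$ to $\hub(q)$ with
effect $\sh(q)$ and length at most $R$.
\item For every $(c,\vec d,c')\in E$, there is a path in $V$ from $c$ to $c'$
with effect $\vec d$ and radius at most $R$.
\item For every $(p,\vec d,q)\in T$, there is a path in $(N,E)$ from $\hub(p)$
to $\hub(q)$ with effect $-\sh(p)+\vec d+\sh(q)$ and radius at most $R$.
\end{enumerate}
\end{definition}

The paths in this definition only need to exist; we never compute them. Note
that $V$ itself, with $\hub(q)=q$ and $\sh(q)=\vec 0$, is an $R$-sketch for
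every $R\ge1$.

\begin{lemma}\label{lem:sketch}
For $1\le R\le 22n$, an $R$-sketch with $|N|+|E|=\Oh(n\log n/R)$ can be
computed in $\Oh(n\log n)$ time.
\end{lemma}
\begin{proof}
Let $\lambda=\lfloor\log_2 n\rfloor+1$ and $r=\lfloor R/(72\lambda)\rfloor$. If
$r=0$, then $V$ itself is small enough. So assume $r\ge1$ and put
$\rho=6r\lambda$, so that $12\rho\le R$.

\paragraph*{Choosing hubs.}
Walk around the spanning tree and cut the resulting sequence of $2|Q|-1$ states
into consecutive pieces of length $r$, the last possibly shorter. Assign each
state to the piece where it first occurs. The states assigned to one piece form
a \emph{block}. Choose one state in every non-empty block as its hub, and let
$N$ be the set of hubs. Then $|N|=\Oh(n/r)=\Oh(n\log n/R)$.

The tree path from $q$ to the hub of its block has length less than $r$ and
effect $\sh(q)=\phi(\hub(q))-\phi(q)$. This gives~(a). Each transition
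$t=(p,\vec d,q)$ therefore extends to a path $\hat t$ from $\hub(p)$ to
$\hub(q)$ of length less than $2r$ and effect $-\sh(p)+\vec d+\sh(q)$. Let $H$
be the multigraph on $N$ whose edges are the paths $\hat t$.

\paragraph*{Growing clusters.}
While $H$ is non-empty, pick a vertex $o$. Let $B_i$ be the set of vertices at
most $i$ edges away from $o$ in the current $H$. Take the least $i$ with
$|B_{i+1}|\le2|B_i|$. Since $2^i\le|B_i|\le n$, we have $i+1\le\lambda$. Call
$B_{i+1}$ a \emph{cluster} with centre $o$, assign to it all remaining edges
incident to $B_i$, and delete $B_i$ from $H$.

Every edge is assigned to a cluster that contains both its ends. The deleted
sets are disjoint, so the sizes of the clusters sum to at most $2|N|$.
Breadth-first search scans only edges that are then deleted, so this stage
takes $\Oh(n)$ time.

\paragraph*{Replacing cycles.}
Consider a cluster with centre $o$. For each of its members $c$, the search
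tree gives a path $\tau_c$ in $V$ from $o$ to $c$ of length at most
$2r\lambda$. Add the \emph{spoke} $(o,\eff(\tau_c),c)$ and its reverse to $E$.

An edge $\hat t$ from $c$ to $c'$ assigned to the cluster gives an $o$-cycle
$\gamma_t=\tau_c\,\hat t\,\tau_{c'}^{-1}$ of length at most $\rho$. Let
$\Lambda$ be the lattice generated by the effects of these cycles. Compute a
Lagrange--Gauss reduced basis of $\Lambda$. With Euclid's algorithm this takes
$\Oh(\log n)$ operations per generator. The basis has at most two vectors, and
their Euclidean lengths are the successive minima of $\Lambda$
(see~\cite{NS09}). Hence they are no longer than the longest generator, and
have maximum norm at most $2\rho$. For each basis vector $\vec b$, add the
loops $(o,\pm\vec b,o)$ to $E$. Over all clusters, $|E|=\Oh(|N|)$.

For spokes, (b) holds by construction. For loops, Lemma~\ref{lem:reorder}
applied to the cycles $\gamma_t$ gives a path of radius at most
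$2\rho+5\rho\le R$.

For (c), consider $t$ with $\hat t$ leading from $c$ to $c'$ as above. Go from
$c$ to $o$ along a spoke, take loops of total effect $\eff(\gamma_t)$, and go
to $c'$ along a spoke. The effect of this path is $\eff(\hat t)$. By
Lemma~\ref{lem:reorder} applied in the sketch, the loops can be ordered into a
cycle of radius at most $\rho+10\rho$. Hence the whole path has radius at most
$12\rho\le R$.
\end{proof}

\section{Eliminating One Counter}\label{sec:eliminate}

We will meet several undirected graphs whose vertices are totally ordered and
in which some vertices are \emph{marked}. A component of such a graph $X$ is
\emph{open} if it is infinite or contains a marked vertex. The \emph{normal
form} $\nf_X(u)$ of a vertex $u$ is $\bot$ if the component of $u$ is open.
Otherwise it is the least vertex of that component. We also set
$\nf_X(\bot)=\bot$.

\subsection{Line Systems}

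The following is a convenient form of a bidirected one-counter system with
binary updates.

\begin{definition}[Line system]
A \emph{line system} has a finite, totally ordered set of \emph{lines}, each
with an integer \emph{floor}. A \emph{point} is a pair $(p,h)$ of a line $p$
and an integer \emph{height} $h$ that is at least the floor of $p$. Points are
ordered by height and then by line. They are the vertices of a graph given by
finitely many equations and marks.
\begin{itemize}
\item An \emph{equation} $(p,h)\equiv(p',h')$ between two points joins
$(p,h+t)$ to $(p',h'+t)$ for all $t\in\N$.
\item A \emph{mark} at a point $(p,h)$ marks $(p,h+t)$ for all $t\in\N$.
\end{itemize}
The \emph{size} of the system is the number of lines, equations and marks.
\end{definition}

In our line systems, all floors and all heights in equations and marks will be
polynomially bounded in $n$. The next lemma is proved in
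Appendix~\ref{app:eliminate}.

\begin{lemma}\label{lem:lines}
A line system of size $m$ can be preprocessed in $\Oh(m\log m)$ arithmetic
operations so that the normal form of any point can be found in $\Oh(\log m)$
operations. Preprocessing uses only integers polynomially bounded in $m$ and in
the integers of the input.
\end{lemma}

\subsection{Solving One Half}\label{sec:half}

We now treat the \emph{upper half}, which consists of the configurations
$q(x,y)$ with $x\le y$. Let $J$ be the least integer with $2^J\ge11n$. For
$1\le j\le J$, let $(N_j,E_j,\hub_j,\sh_j)$ be the $2^j$-sketch from
Lemma~\ref{lem:sketch}. For $j=0$ take $V$ itself. Put
\[
f_j=12(2^j-1)\qquad\text{and}\qquad g_j=10(2^j-1).
\]
A \emph{cell} of \emph{layer} $j$ is a triple $(j,c,(x,y))$ with $c\in N_j$ and
integers $x,y$ such that
\[
x\ge f_j\qquad\text{and}\qquad y-x\ge-g_j .
\]
It \emph{represents} the configuration $c(x,y)$. We identify the cells of layer
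$0$ with the configurations of the upper half. In a cell of layer $j\ge1$, both
counters are at least $f_j-g_j\ge2^j$.

For a cell $u=(j,c,\vec v)$ with $j<J$, let
\[
\up(u)=\bigl(j+1,\ \hub_{j+1}(c),\ \vec v+\sh_{j+1}(c)\bigr).
\]
The graph $G$ has the cells as vertices, and the cells of layer $J$ are marked.
It has the following edges whenever both ends are cells:
\begin{itemize}
\item a \emph{flat} edge between $(j,c,\vec v)$ and $(j,c',\vec v+\vec d)$ for
each $(c,\vec d,c')\in E_j$;
\item an edge between $u$ and $\up(u)$.
\end{itemize}

The \emph{height} of the cell $(j,c,(x,y))$ is $y-x-g_j$. We order cells by
height, then by layer, then by state in some fixed order, and then by $x$.
Heights are bounded below, so this is a well-order. Adding $(0,1)$ or $(1,1)$
to the counters is an injective map on cells that preserves edges, marks and
the order.

\begin{lemma}[Soundness]\label{lem:sound}
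All cells in a component of $G$ represent configurations of one class. If the
component is open, then this class is large.
\end{lemma}
\begin{proof}
A flat edge of layer $0$ is a step of $V$. In layer $j\ge1$ both counters are
at least $2^j$, so the path from Definition~\ref{def:sketch}(b) can be
executed. For the same reason, the reverse of the path from
Definition~\ref{def:sketch}(a) can be executed from the configuration
represented by $\up(u)$. This proves the first statement. For the second, note
that marked cells represent deep configurations, and that each configuration is
represented by at most $J+1$ cells.
\end{proof}

A cell $(j,c,(x,y))$ is \emph{high} if $x\ge30\cdot2^j$, and \emph{low}
otherwise. We next show that whatever happens at a high cell can be imitated
one layer above.

\begin{lemma}[Lifting]\label{lem:lift}
Let $u$ be a high cell of layer $j<J$. Then $\up(u)$ is a cell and is smaller
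than $u$. If a flat edge joins $u$ to $u'$, then $\up(u')$ is a cell too, and
it is connected to $\up(u)$ within layer $j+1$.
\end{lemma}
\begin{proof}
Write $u=(j,c,\vec v)$. If $(x',y')$ is within distance $5\cdot2^j$ of
$\vec v$, then
\[
x'\ge25\cdot2^j\ge f_{j+1}
\qquad\text{and}\qquad
y'-x'\ge-g_j-10\cdot2^j=-g_{j+1}.
\]
So any such vector, with any state of $N_{j+1}$, forms a cell of layer $j+1$.
This applies to $\up(u)$, since $\norm{\sh_{j+1}(c)}\le2^{j+1}$. Passing from
$u$ to $\up(u)$ increases $y-x$ by at most $4\cdot2^j$, whereas
$g_{j+1}-g_j=10\cdot2^j$. Hence the height decreases.

By Definition~\ref{def:sketch}(b), the flat edge from $u$ to $u'$ corresponds
to a path of radius at most $2^j$ in $V$. Let $p_0,\dots,p_k$ be its states and
$\vec d_0,\dots,\vec d_k$ the effects of its prefixes. Consider the triples
\[
w_i=\bigl(j+1,\ \hub_{j+1}(p_i),\ \vec v+\vec d_i+\sh_{j+1}(p_i)\bigr).
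\]
Then $w_0=\up(u)$ and $w_k=\up(u')$. By Definition~\ref{def:sketch}(c), a path
of radius at most $2^{j+1}$ in $(N_{j+1},E_{j+1})$ leads from $w_i$ to
$w_{i+1}$. All vectors on these paths lie within
$2^j+2^{j+1}+2^{j+1}=5\cdot2^j$ of $\vec v$, so the paths visit only cells.
\end{proof}

Let $\Glow$ be the subgraph of $G$ induced by the low cells.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $u$ be a low cell, with components $C$ in $G$ and $C'$ in $\Glow$. If $C$
contains a marked cell, then so does $C'$. Otherwise $C'$ consists of all low
cells of $C$. In both cases $\nf_G(u)=\nf_{\Glow}(u)$.
\end{lemma}
\begin{proof}
First observe that if $w$ is low and $\up(w)$ is a cell, then $\up(w)$ is low.
Indeed, $30\cdot2^j+2^{j+1}\le30\cdot2^{j+1}$.

Take a walk in $G$ from $u$ to a cell that is low or marked. For
$j=0,\dots,J-1$ in turn, we remove the high cells of layer $j$ from this walk,
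adding only cells of layer $j+1$. Let $u_1,\dots,u_k$ be a maximal stretch of
high cells of layer $j$. It contains neither end of the walk, so it lies
between two cells $u_0$ and $u_{k+1}$.

The cell $u_0$ is not in layer $j-1$, because it would then be low, and so
would $u_1=\up(u_0)$. Thus either $u_0=\up(u_1)$, or a flat edge joins $u_0$ to
$u_1$. In the second case, Lemma~\ref{lem:lift} lets us go from $u_0$ to
$\up(u_0)$ and on to $\up(u_1)$ within layer $j+1$. The same lemma connects
$\up(u_1),\dots,\up(u_k)$ within that layer. We reach $u_{k+1}$ symmetrically,
and so bypass the stretch.

In the resulting walk, all cells below layer $J$ are low. If the walk meets
layer $J$, then its first cell there is low by the initial observation. So
either the whole walk lies in $\Glow$, or some prefix of it reaches a marked
cell within $\Glow$. This proves the first two statements.

It remains to compare normal forms when $C$ has no marked cell. Applying $\up$
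until the cell is low maps $C$ to $C'$, and each cell has finitely many
preimages. Hence $C$ is infinite exactly when $C'$ is. By
Lemma~\ref{lem:lift}, the least cell of $C$ is low, so it belongs to $C'$.
\end{proof}

\begin{lemma}\label{lem:nf}
After $\Oh(n\log^3 n)$ time for preprocessing, $\nf_G(u)$ can be computed for
any cell $u$ in $\Oh(\log n)$ operations.
\end{lemma}
\begin{proof}
The sketches take $\Oh(n\log^2 n)$ time in total. The graph $\Glow$ is a line
system. Its lines are the triples $(j,c,x)$ with $c\in N_j$ and
$f_j\le x<30\cdot2^j$, in lexicographic order, and such a line has floor
$-2g_j$. The height of a point is the height of its cell.

Fix a line and a transition of $E_j$. The resulting flat edges, if there are
any in $\Glow$, are present for all $y$ above a threshold, so they form one
equation. The same holds for the edges given by $\up$. Each line of layer $J$
gets a mark at its floor. The size of this system is
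\[
\sum_{j=0}^{J}\Oh\bigl(2^j(|N_j|+|E_j|)\bigr)=\Oh(n\log^2 n).
\]
Preprocess it by Lemma~\ref{lem:lines}. Given $u$, apply $\up$ until the cell
is low or marked, which takes at most $J$ steps. If it is marked, return
$\bot$. Otherwise return its normal form in $\Glow$, which is correct by
Lemma~\ref{lem:trunc}.
\end{proof}

\subsection{Joining the Halves}\label{sec:join}

The \emph{band} of $G$ is the set of cells of height at most $0$, that is,
those with $|y-x|\le g_j$. It is closed downwards in our order. Its cells of
layer $0$ are exactly the configurations $q(x,x)$. A \emph{diagonal} is the set
of band cells with given values of $j$, $c$ and $z=y-x$. There are
$\sum_j|N_j|(2g_j+1)=\Oh(n\log^2 n)$ diagonals.

Call a cell $u$ \emph{reducible} if $\nf_G(u)\ne u$. Adding $(0,1)$ or $(1,1)$
is injective and preserves edges, marks and the order. It therefore sends
reducible cells to reducible cells. Every high cell is reducible, by
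Lemma~\ref{lem:lift} or because it is marked. So each diagonal $\delta$ has a
first reducible cell $u_\delta$, and its reducible cells are exactly
$u_\delta+(t,t)$ for $t\in\N$.

We define a line system $D$ whose lines are the diagonals, with $x$ serving as
the height of a point. For every diagonal $\delta$:
\begin{itemize}
\item if $\nf_G(u_\delta)=\bot$, we put a mark at $u_\delta$;
\item otherwise, we add the equation $u_\delta\equiv\nf_G(u_\delta)$.
\end{itemize}
In the second case $\nf_G(u_\delta)$ is smaller than $u_\delta$, so it lies in
the band and is a point of $D$.

Now repeat the whole construction with the two counters exchanged. This gives a
graph $G'$ for the lower half $x\ge y$, with its own diagonals, equations and
marks. Add these to $D$. The diagonals $\{q(x,x):x\in\N\}$ of layer $0$ are
shared by the two halves, and all other diagonals are kept separate.

\begin{lemma}\label{lem:diag}
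The system $D$ has size $\Oh(n\log^2 n)$ and can be built in $\Oh(n\log^3 n)$
time. Every band cell $u$ of $G$ satisfies $\nf_D(u)=\nf_D(\nf_G(u))$, and
likewise for $G'$.
\end{lemma}
\begin{proof}
Fix $j$ and $c$. Let $x_z$ be the first counter of the first reducible cell on
the diagonal with $y-x=z$. Since adding $(0,1)$ preserves reducibility, we have
$f_j\le x_{z+1}\le x_z\le30\cdot2^j$. Start with $x=30\cdot2^j$. For
$z=-g_j,\dots,g_j$ in turn, decrease $x$ as long as the preceding cell of the
current diagonal exists and is reducible. This finds all $x_z$ with $\Oh(2^j)$
queries to Lemma~\ref{lem:nf}. Summing over $j$ and $c$ gives the time bound.

We prove the identity by induction on $u$ in the well-order of $G$. It is
trivial if $u$ is not reducible. Otherwise $u=u_\delta+(t,t)$ for some $\delta$
and $t$. If $\nf_G(u_\delta)=\bot$, then $\nf_G(u)=\bot$ and $u$ is marked in
$D$, so both sides are $\bot$. If not, then $u$ is adjacent in $D$ to
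$u'=\nf_G(u_\delta)+(t,t)$. This band cell is smaller than $u$ and lies in the
same component of $G$. Therefore
\[
\nf_D(u)=\nf_D(u')=\nf_D(\nf_G(u'))=\nf_D(\nf_G(u)).\qedhere
\]
\end{proof}

For a configuration $a$ in the upper half, define
\[
\key(a)=
\begin{cases}
\nf_D(\nf_G(a)) & \text{if $\nf_G(a)$ is a band cell or $\bot$,}\\
\nf_G(a) & \text{otherwise.}
\end{cases}
\]
In the lower half, use $G'$ instead of $G$. A configuration $a$ that lies in
both halves is a band cell, so the first case applies. By Lemma~\ref{lem:diag},
both definitions then give $\nf_D(a)$.

\begin{lemma}\label{lem:key}
For all configurations $a$ and $b$, the following hold.
\begin{enumerate}[(a)]
\item If $a\sim b$, then $\key(a)=\key(b)$.
\item If $\key(a)$ is a cell, then it represents a configuration in the class
of $a$.
\item If $\key(a)=\bot$, then the class of $a$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
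A step of $V$ changes $y-x$ by at most one, so its two ends lie in a common
half. They are adjacent in the graph of that half, and hence have the same key.
This proves~(a).

Every edge of $D$ joins two cells of one component of $G$ or of $G'$. Every
marked point of $D$ lies in an open component of $G$ or of $G'$. By
Lemma~\ref{lem:sound}, the points of a component of $D$ thus represent
configurations of one class, and this class is large if the component contains
a marked point. It is also large if the component is infinite, as each
configuration is represented by finitely many cells. So Lemma~\ref{lem:sound}
holds for $D$ as well, and (b) and (c) follow from the definition of $\key$.
\end{proof}

\section{Separating Large Classes}\label{sec:large}

The key does not tell apart two classes that are both sent to $\bot$. For these
it will suffice to relax one counter at a time. For $i\in\{1,2\}$, write
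$a\sim_i b$ if $a+t\vec e_i\sim b+t\vec e_i$ for some $t\in\N$. By
monotonicity, this then holds for all larger $t$, so $\sim_i$ is an
equivalence.

\begin{lemma}\label{lem:deep}
Deep configurations with the same residue belong to the same class.
\end{lemma}
\begin{proof}
Following tree paths, we move the two configurations to $q_0(\vec u)$ and
$q_0(\vec v)$, where all counters are at least $10n$ and $\vec v-\vec u\in L$.
The lattice $L$ is generated by effects of $q_0$-cycles of radius at most $2n$.
Lemma~\ref{lem:reorder} gives a path that leads from $\vec u$ to $\vec v$ and
stays within $10n$ of the segment between them. This path never leaves $\N^2$.
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that the classes of $a$ and $b$ are large. Then $a\sim b$ if and only
if both $a\sim_1 b$ and $a\sim_2 b$.
\end{lemma}
\begin{proof}
Only the `if' direction needs a proof. The residues of $a$ and $b$ agree. By
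monotonicity, there is a $t$ such that $a+t\vec u\sim b+t\vec u$ for every
non-zero $\vec u\in\N^2$.

If the class of $a$ is infinite, then by Dickson's lemma it contains
configurations $c$ and $c+\vec w$ for some non-zero $\vec w\in\N^2$. Then
$a+\vec w\sim c+\vec w\sim a$, and hence $a\sim a+t\vec w$. The same applies to
$b$, with a vector $\vec w'$. If both classes are infinite, we obtain
\[
a\sim a+t\vec w\sim b+t\vec w\sim b+t\vec w+t\vec w'
\quad\text{and symmetrically}\quad
b\sim a+t\vec w+t\vec w'.
\]
The last configurations in the two chains are equivalent, so $a\sim b$.

Otherwise one of the classes, say that of $b$, contains a deep configuration
$d$. The class of $a$ then contains a deep configuration too. If it is finite,
this holds because it is large. If it is infinite, then
$a\sim a+t\vec w\sim b+t\vec w\sim d+t\vec w$. Now $a\sim b$ by
Lemma~\ref{lem:deep}.
\end{proof}

\begin{lemma}\label{lem:limit}
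Given the line systems of Lemma~\ref{lem:nf} for both halves, and
$\Oh(n\log^3 n)$ further time for preprocessing, namings of $\sim_1$ and
$\sim_2$ can be evaluated in $\Oh(\log n)$ operations.
\end{lemma}
\begin{proof}
By symmetry we treat only $\sim_2$. Let $\Gamma$ be the finite graph whose
vertices are the lines of $\Glow$. Each equation $(p,h)\equiv(p',h')$ gives an
edge of weight $h'-h$ from $p$ to $p'$, and one of the opposite weight back.

In each component of $\Gamma$, fix a rooted spanning tree. Let $\psi(p)$ be the
weight of the tree path from the root to $p$. Let $\gamma$ be the greatest
common divisor of the weights of the fundamental cycles, or $0$ if there are
none. The weights of the walks from $p$ to $p'$ are exactly the numbers in
$\psi(p')-\psi(p)+\gamma\Z$.

For any $h\in\Z$, define the \emph{limit} of $(p,h)$ to be the component of $p$
together with $h-\psi(p)$ modulo $\gamma$. A fixed walk in $\Gamma$ can be
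followed in $\Glow$ from every sufficiently large height. Hence $(p,h)$ and
$(p',h')$ have the same limit if and only if $(p,h+t)$ and $(p',h'+t)$ are
connected in $\Glow$ for all large $t$.

Let $a$ be a configuration. For large $t$, the configuration $a+t\vec e_2$ is a
cell of layer $0$. Apply $\up$ until it is low or marked. The number of
applications depends only on the state and the first counter. So we obtain
either a marked cell, or a point $(p,h+t)$ with $p$ and $h$ independent of $t$.
Say that $a$ \emph{escapes} if we obtain a marked cell, or if the component of
$p$ in $\Gamma$ contains a line of layer $J$. If $a$ escapes, we name it by its
residue, using the Hermite normal form of $L$. Otherwise we name it by the
limit of $(p,h)$. The name also records which case occurred. These computations
fit within the stated bounds.

To check that this is a naming, note that adding a large multiple of $\vec e_2$
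moves any fixed run into the upper half. With Lemma~\ref{lem:sound}, this shows
that $a\sim_2b$ if and only if $a+t\vec e_2$ and $b+t\vec e_2$ are connected in
$G$ for all large $t$. By Lemma~\ref{lem:trunc}, $a$ escapes if and only if the
component of $a+t\vec e_2$ in $G$ contains a marked cell for all large $t$. So
escaping is invariant under $\sim_2$.

If $a$ and $b$ both escape, then for large $t$ the classes of $a+t\vec e_2$ and
$b+t\vec e_2$ contain deep configurations. By Lemma~\ref{lem:deep}, we have
$a\sim_2b$ exactly when the residues agree. If neither escapes, then
Lemma~\ref{lem:trunc} lets us test connectivity in $\Glow$ instead of $G$.
Hence $a\sim_2b$ exactly when the limits agree.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:nf} to both halves. Build $D$ by Lemma~\ref{lem:diag} and
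preprocess it by Lemma~\ref{lem:lines}. Then apply Lemma~\ref{lem:limit}. Each
step is deterministic and takes $\Oh(n\log^3 n)$ time.

Given a configuration $a$, compute $\key(a)$ with at most two normal form
queries. If $\key(a)\ne\bot$, this is the name of $a$. Otherwise the name
consists of $\bot$ and the names of $a$ for $\sim_1$ and $\sim_2$. This takes
$\Oh(\log n)$ operations.

If $a\sim b$, then their keys agree by Lemma~\ref{lem:key}(a), and clearly
$a\sim_1b$ and $a\sim_2b$. So their names agree. Conversely, suppose that the
names agree. If the common key is a cell, then $a\sim b$ by
Lemma~\ref{lem:key}(b). If it is $\bot$, then both classes are large by
Lemma~\ref{lem:key}(c), and $a\sim b$ by Lemma~\ref{lem:large}.
\end{proof}

\section{Conclusion and Future Work}

We have shown that reachability in bidirected unary 2-VASS, and with it
bidirected $D_1\odot D_1$ reachability, can be decided in $\Oh(n\log^3 n)$
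time. Sketches make each half of the quadrant a one-counter system of
near-linear size (Section~\ref{sec:sketch} and Section~\ref{sec:half}), and one
equation per diagonal is enough to join the halves (Section~\ref{sec:join}).

Our three logarithmic factors come from ball growing, from the number of layers
and from the one-counter subroutine. We do not know whether the
$\Oh(n\alpha(n))$ bound for one counter can be matched. We also leave open the
least number of counters for which near-linear time becomes impossible under a
standard hypothesis. Our method does not directly apply to three counters,
since storing the smallest one in the state still leaves two counters with long
updates.

\begin{thebibliography}{99}

\bibitem{Awerbuch85}
B.~Awerbuch.
Complexity of network synchronization.
\emph{J. ACM} 32(4), 1985.

\bibitem{BEF21}
M.~Blondin, M.~Englert, A.~Finkel, S.~G\"oller, C.~Haase, R.~Lazi\'c,
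P.~McKenzie, and P.~Totzke.
The reachability problem for two-dimensional vector addition systems with
states. \emph{J. ACM} 68(5), 2021.

\bibitem{CCP18}
K.~Chatterjee, B.~Choudhary, and A.~Pavlogiannis.
Optimal Dyck reachability for data-dependence and alias analysis.
\emph{Proc. ACM Program. Lang.} 2 (POPL), 2018.

\bibitem{CFF26}
W.~Chen, B.~Fu, Y.~Fu, H.~Long, C.~Xue, Q.~Yang, and Y.~Zheng.
Reachability in 3-VASS is PSPACE-complete.
arXiv:2612.16994, 2026.

\bibitem{CLO15}
D.~Cox, J.~Little, and D.~O'Shea.
\emph{Ideals, Varieties, and Algorithms}.
Fourth edition, Springer, 2015.

\bibitem{CO21}
W.~Czerwi\'nski and {\L}.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In \emph{FOCS}, 2021.

\bibitem{Edmonds67}
J.~Edmonds.
Optimum branchings.
\emph{J. Res. Nat. Bur. Standards} 71B, 1967.

\bibitem{GGST86}
H.~N. Gabow, Z.~Galil, T.~Spencer, and R.~E. Tarjan.
Efficient algorithms for finding minimum spanning trees in undirected and
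directed graphs. \emph{Combinatorica} 6(2), 1986.

\bibitem{GMP22}
M.~Ganardi, R.~Majumdar, A.~Pavlogiannis, L.~Sch\"utze, and G.~Zetzsche.
Reachability in bidirected pushdown VASS.
In \emph{ICALP}, 2022.

\bibitem{GS80}
V.~S. Grinberg and S.~V. Sevastyanov.
Value of the Steinitz constant.
\emph{Funct. Anal. Appl.} 14(2), 1980.

\bibitem{KP22}
A.~H. Kjelstr{\o}m and A.~Pavlogiannis.
The decidability and complexity of interleaved bidirected Dyck reachability.
\emph{Proc. ACM Program. Lang.} 6 (POPL), 2022.

\bibitem{KMS23}
M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, and
K.~W\k{e}grzycki.
Coverability in VASS revisited: improving Rackoff's bound to obtain conditional
optimality. In \emph{ICALP}, 2023.

\bibitem{Leroux19}
J.~Leroux.
Distance between mutually reachable Petri net configurations.
In \emph{FSTTCS}, 2019.

\bibitem{Leroux21}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
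In \emph{FOCS}, 2021.

\bibitem{LS19}
J.~Leroux and S.~Schmitz.
Reachability in vector addition systems is primitive-recursive in fixed
dimension. In \emph{LICS}, 2019.

\bibitem{LZR21}
Y.~Li, Q.~Zhang, and T.~Reps.
On the complexity of bidirected interleaved Dyck-reachability.
\emph{Proc. ACM Program. Lang.} 5 (POPL), 2021.

\bibitem{MM82}
E.~W. Mayr and A.~R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial
ideals. \emph{Adv. Math.} 46(3), 1982.

\bibitem{NS09}
P.~Q. Nguyen and D.~Stehl\'e.
Low-dimensional lattice basis reduction revisited.
\emph{ACM Trans. Algorithms} 5(4), 2009.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Claim~\ref{clm:example}]
The loops preserve the sum $2k-1$ of the counters, so we may identify a
configuration with its first counter $x\in\{0,\dots,2k-1\}$. Two values are
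joined by a loop exactly when they differ by $k$ or $k+1$, that is, by $\pm k$
modulo $2k+1$. Since $k$ and $2k+1$ are coprime, these differences arrange all
residues modulo $2k+1$ in one cycle. Our graph is this cycle without the vertex
$2k$, whose neighbours are $k-1$ and $k$. It is therefore a path with $2k-1$
edges from $k-1$ to $k$.
\end{proof}

\section{Proofs of Section~\ref{sec:eliminate}}\label{app:eliminate}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Replace each mark at $(p,h)$ by the equation $(p,h)\equiv(p,h+1)$. Components
that were not open are unchanged, and all other points now lie in infinite
components. So assume that there are no marks.

\paragraph*{Merging lines.}
Call the two points of an equation its \emph{ends}. For a line $p$ that carries
an end, let $a_p$ be the least height of an end on $p$. The points of $p$ below
height $a_p$ are isolated.

We repeatedly merge lines, recording the merges in a forest, and eventually
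give each line a \emph{ceiling}. Lines without a ceiling are \emph{live}. We
keep a stack $p_1,\dots,p_k$ of distinct live lines. For each $i<k$, we also
keep an equation $(p_i,a_{p_i})\equiv(p_{i+1},b_{i+1})$. When the stack is
empty, we push any live line, and we stop if there is none.

If $p_k$ carries no end, then $k=1$. We give this line the ceiling $\infty$ and
pop it. Otherwise we take an equation $(p_k,a_{p_k})\equiv(q,b)$ and apply the
first of the following rules that fits.
\begin{enumerate}[(1)]
\item If the two ends coincide, delete the equation.
\item If $q$ is live and not on the stack, push it.
\item Suppose that $q=p_i$, that $b=a_{p_i}$, and that $b_l=a_{p_l}$ for all
$i<l\le k$. Create a new live line $p^*$ with floor $0$. For $i\le l\le k$,
give $p_l$ the ceiling $a_{p_l}$ and the parent $p^*$, and identify
$(p_l,a_{p_l}+t)$ with $(p^*,t)$ for all $t\in\N$. Move all ends accordingly,
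and replace $p_i,\dots,p_k$ by $p^*$ on the stack.
\item Otherwise, declare every line $p$ on the stack \emph{dead}, give it the
ceiling $a_p$, and empty the stack.
\end{enumerate}

Rule (3) identifies finite sets of points that were already connected. It
therefore preserves the components and whether they are finite.

We claim that, on a dead line, every point at or above the ceiling lies in an
infinite component. Ends on dead lines never move, so they stay at or above the
ceiling. When rule (4) is used, $q$ is either dead or on the stack. If $q$ is
dead, then the stored equations connect each point in question to a point of
$q$ at or above its ceiling, and the claim follows by induction. If $q=p_i$,
then following the equations around the cycle connects $(p_i,a_{p_i}+t)$ to
$(p_i,a_{p_i}+t+\Delta)$ for every $t\in\N$, where
\[
\Delta=(b-a_{p_i})+\sum_{i<l\le k}(b_l-a_{p_l}).
\]
All terms are non-negative, and one is positive because rule (3) did not apply.
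So these points lie in infinite components. Every point in question is
connected to one of them, which proves the claim.

When the process stops, every point below the ceiling of its line is isolated.
Thus the finite components of the input correspond exactly to these points.

\paragraph*{Answering queries.}
Start from the given point $(p,h)$. While $p$ has a parent and $h$ is at least
the ceiling of $p$, subtract the ceiling from $h$ and move to the parent. If we
stop at or above the ceiling of a dead line, the answer is $\bot$.

Otherwise we stop at a point $(p,h)$ below the ceiling of $p$. Its component in
the input has exactly one point $(\ell,h+o_\ell)$ on each leaf $\ell$ below
$p$. Here $o_\ell$ is the sum of the ceilings on the way from $\ell$ to $p$,
excluding $p$. The leaf that gives the least point does not depend on $h$. It
can be computed for every $p$, together with its offset, in one bottom-up pass.

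\paragraph*{Running time.}
Rule (3) merges at least two lines, because rule (1) takes priority. So there
are $\Oh(m)$ lines in all. Each enters the stack once and each equation is
deleted at most once, so there are $\Oh(m)$ steps. The time to test rule (3) is
charged to the lines that then leave the stack.

Store the ends on each line in a meldable heap with lazy addition to all keys.
Locate the other end of an equation using union--find with offsets. Each
operation costs $\Oh(\log m)$. For queries, store with each line its
$2^i$-th ancestors and the corresponding sums of ceilings. Ceilings of new
lines are non-negative, so a query can climb the forest in $\Oh(\log m)$ jumps.

Finally, suppose that the integers of the input have absolute value at most
$W$. After its first move an end has height $\Oh(W+1)$, and from then on its
height is non-negative and never increases. Every offset is a sum of $\Oh(m)$
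finite ceilings, so all integers used are polynomially bounded.
\end{proof}

\end{document}
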